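# Reduced measures for elliptic equations with gradient terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brezis, Marcus and Ponce proved that below every finite measure there is a largest measure for which the Dirichlet problem for $-\Delta u+g(u)$ can be solved. We prove this for absorption terms $g(x,u,\nabla u)$ with arbitrary growth in $u$ and at most quadratic growth in $\nabla u$. For monotone terms $h(u,|\nabla u|)$ in dimension $N\ge3$, quadratic growth is also necessary. For a large class of terms of either sign we identify the measure selected by every truncation scheme. This answers Open problem 6 of Brezis–Marcus–Ponce and characterizes the good measures for $|u|^{p-1}u|\nabla u|^q$ by a capacity.

**Contents**

0. Introduction
1. Limits of truncated problems. Proofs of Proposition 1 and Theorem 1
2. Quadratic growth is necessary. Proof of Theorem 2
3. Absorption terms of both signs. Proof of Theorem 3
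4. Examples. Proofs of Corollary 2 and Theorem 4
5. Open problems

Appendix: Standard results and two maximum principles

References

## 0. Introduction

Fix a smooth bounded domain $\Omega\subset\mathbb R^N$, $N\ge2$, and let $\mathcal M(\Omega)$ be the space of finite signed measures on $\Omega$. For $\mu\in\mathcal M(\Omega)$ we consider
$$
-\Delta u+g(x,u,\nabla u)=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{0.1}
$$
Write $g[u]=g(x,u,\nabla u)$ and
$$X=\{u\in W^{1,1}_0(\Omega)\,;\ \Delta u\in\mathcal M(\Omega)\}.$$
A *solution* is a function $u\in X$ with $g[u]\in L^1(\Omega)$ which satisfies the equation in $\mathcal D'(\Omega)$. The measure $\mu$ is *good* if a solution exists. We write $\mu=\mu_{\rm d}+\mu_{\rm c}$, where the *diffuse* part $\mu_{\rm d}$ vanishes on sets of zero Newtonian capacity and the *concentrated* part $\mu_{\rm c}$ is carried by such a set.

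Bénilan and Brezis [BB] discovered that a measure need not be good, even when $g=g(u)$ is a power. Baras and Pierre [BP] found all good measures in that case. The main theorem of Brezis–Marcus–Ponce [BMP] concerns any continuous nondecreasing $g=g(u)$ which vanishes for $u\le0$. It says that there is a largest good measure $\mu^*\le\mu$, the *reduced measure*, and that it is obtained by truncating $g$. Ponce [P] treated nonmonotone $g$, and Klimsiak [K1], [K2] treated Dirichlet operators and terms $g(x,u)$. In all these results the nonlinearity is of order zero.

With gradient terms the known results are more special. For $g=u|\nabla u|^2$ the good measures are the diffuse ones [BGO2], and approximations of the datum are studied in [MP], [Po]. For $g=|\nabla u|^q$, a necessary condition and some sufficient conditions are given in [NV], [BGV]. The development of a theory of reduced measures in this setting is proposed in [BMP, Section 9.2], for the model $u|\nabla u|^2$.

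Throughout the paper $g$ is measurable in $x$ and, for a.e. $x$,
$$
\begin{gathered}
g(x,\cdot,\cdot)\text{ is continuous at }(0,0)\text{ and at every }(s,\xi)\text{ with }s\neq0,\\
g(x,0,\xi)=0,\qquad s\,g(x,s,\xi)\ge0 .
\end{gathered}\tag{0.2}
$$
This allows $g=\operatorname{sgn}(u)|\nabla u|^q$. We say that $g$ has *natural growth* if for each $k>0$ there are $f_k\in L^1(\Omega)$ and $C_k>0$ with
$$
|g(x,s,\xi)|\le f_k(x)+C_k|\xi|^2\quad\text{for }|s|\le k. \tag{0.3}
$$
The dependence of $f_k$ and $C_k$ on $k$ is arbitrary.

A *truncation* of $g$ is a sequence of bounded Carathéodory functions $g_n$ such that $sg_n\ge0$, $|g_n|\le|g|$ and, for a.e. $x$, $g_n\to g$ locally uniformly in $\{(s,\xi)\,;\,s\ne0\}$. An example is $\min\{1,n|s|\}\,T_n(g)$, where $T_k(t)=\max\{-k,\min\{t,k\}\}$. By Schauder's theorem in $W_0^{1,1}$, there exists $u_n\in X$ with
$$
-\Delta u_n+g_n[u_n]=\mu. \tag{0.4}
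$$
We begin with a compactness statement.

**Proposition 1.** *Assume (0.3). Any sequence $(u_n)$ of solutions of (0.4) is relatively compact in $W^{1,1}_0(\Omega)$. Each limit point solves (0.1) with a datum $\mu^\#$ such that*
$$\mu^\#_{\rm d}=\mu_{\rm d},\qquad -\mu_{\rm c}^-\le\mu^\#_{\rm c}\le\mu_{\rm c}^+ .$$
*In particular, diffuse measures are good.*

As in [BMP], a *subsolution* of (0.1) is a function $v\in L^1\cap W^{1,1}_{\rm loc}$ with $g[v]\in L^1$ such that $\int(-v\Delta\zeta+g[v]\zeta)\le\int\zeta\,d\mu$ for all $\zeta\in C^2(\overline\Omega)$ with $\zeta\ge0$ and $\zeta=0$ on $\partial\Omega$. The next result contains the main theorem of [BMP].

**Theorem 1.** *Assume that $g$ satisfies (0.3), is nondecreasing in $s$, and vanishes for $s\le0$. Then for every $\mu\in\mathcal M(\Omega)$ there is a largest good measure $\mu^*\le\mu$, and*
$$0\le\mu-\mu^*\le\mu_{\rm c}^+ .$$
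*Problem (0.1) has a largest subsolution $u^*$, which is a solution with datum $\mu^*$. If each $g_n$ is nondecreasing in $s$ and Lipschitz in $\xi$, uniformly in $(x,s)$, then $u_n\to u^*$ in $W_0^{1,1}(\Omega)$.*

No convexity, monotonicity or symmetry of $g$ in $\xi$ is assumed. The one restriction on the gradient, namely (0.3), is optimal.

**Theorem 2.** *Let $g=h(s,|\xi|)$, where $h:\mathbb R\times[0,\infty)\to[0,\infty)$ is continuous, nondecreasing in each variable, and zero for $s\le0$. If $N\ge3$, the following are equivalent:*

(a) *for every $\mu\in\mathcal M(\Omega)$ there is a largest good measure $\le\mu$;*

(b) *every diffuse measure is good;*

(c) *for every $s$, $h(s,t)=O(t^2)$ as $t\to\infty$.*

*The same holds for $N=2$ if $\lim_{t\to\infty}h(s,t)/t^2$ exists in $[0,\infty]$ for every $s$.*

For instance, every measure has a reduced measure for $u^+|\nabla u|^q$ exactly when $q\le2$. The property already fails for $u^+|\nabla u|^2\log\log(3+|\nabla u|)$.

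Under the assumptions of Theorem 1, a measure below a good measure need not be good (Example 3). The finer results of [BMP] do survive if $g$ has a regular size, even when it is not monotone and takes both signs. Assume that there are $\Lambda\ge1$, $0\le f_0\in L^1(\Omega)$ and $\Phi_\pm:[0,\infty)^2\to[0,\infty)$ such that
$$
\begin{gathered}
\Phi_\pm(s,|\xi|)-f_0(x)\le|g(x,\pm s,\xi)|\le\Lambda\Phi_\pm(s,|\xi|)+f_0(x)\quad\text{for } s>0,\\
\Phi_\pm(s,t)\text{ is nondecreasing in }s\text{ and }t,\qquad \Phi_\pm(s,t)/t^2\text{ is nonincreasing in }t .
\end{gathered}\tag{0.5}
$$
This implies (0.3). It holds for every finite sum of terms $b(u)|\nabla u|^q$ with $0\le q\le2$, where $b$ is continuous and nondecreasing and $b(0)=0$.

For a measure $\lambda\ge0$ put
$$
R_\pm\lambda=\sup\Big\{\inf\{\lambda,(-\Delta v)^\pm_{\rm c}\}\ ;\ v\in X,\ g[v]\in L^1(\Omega)\Big\},
$$
the supremum being taken in the lattice $\mathcal M(\Omega)$. Under (0.5) we define
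$$
\mu^*=\mu_{\rm d}+R_+(\mu_{\rm c}^+)-R_-(\mu_{\rm c}^-). \tag{0.6}
$$
This measure depends on $g$ only through $\Phi_\pm$.

**Theorem 3.** *Assume (0.5).*

(a) *For every truncation, every limit point of $(u_n)$ solves (0.1) with datum $\mu^*$.*

(b) *The following are equivalent: $\mu$ is good; $\mu^*=\mu$; $\mu+\Delta v$ is diffuse for some $v\in X$ with $g[v]\in L^1(\Omega)$.*

(c) *Both $\mu\mapsto\mu^*$ and $\mu\mapsto\mu-\mu^*$ preserve order.*

By (a), the two meanings of $\mu^*$ agree when both theorems apply. We obtain counterparts of Theorems 1, 4 and 10 of [BMP].

**Corollary 1.** *Assume (0.5). If $\mu\ge0$, then $\mu^*$ is the largest good measure $\le\mu$. Every measure lying between two good measures is good. For all $\mu$ and $\nu$,*
$$(\mu^*-\nu^*)^+\le(\mu-\nu)^+ .$$

To see this, note that $\mu^*$ is good, that $\mu^*\le\mu$ if $\mu\ge0$, and that a good measure $\nu\le\mu$ satisfies $\nu=\nu^*\le\mu^*$. The second assertion follows from the monotonicity of $\mu-\mu^*$. For the third, put $\lambda=\sup\{\mu,\nu\}$. Then $\mu^*-\nu^*\le\lambda^*-\nu^*\le\lambda-\nu=(\mu-\nu)^+$.

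The following gives a positive answer to [BMP, Open problem 6].

**Corollary 2.** *Let $g=u|\nabla u|^2$ and $\mu\in\mathcal M(\Omega)$. For every truncation, and in particular for $g_n=ng/(n+|g|)$, the sequence $(u_n)$ converges in $W^{1,1}_0(\Omega)$ to the solution of (0.1) with datum $\mu_{\rm d}$.*

Our last theorem covers the range between the results of [BP] ($q=0$) and [BGO2] ($q=2$).

**Theorem 4.** *Let $g=\operatorname{sgn}(u)|u|^p|\nabla u|^q$, with $p\ge0$, $0<q<2$ and $m=p+q>1$. Put $\alpha=(2p+q)/m$ and $m'=m/(m-1)$. Then $\mu$ is good if and only if $|\mu|$ vanishes on all sets of zero Bessel capacity $C_{\alpha,m'}$. In general, $\mu^*$ is the part of $\mu$ which is absolutely continuous with respect to $C_{\alpha,m'}$.*

For $p=0$ the necessity is known [NV], [BGV]. The same capacity governs the equation with a source term; see [BNV].

The outline of the proof of Theorem 1 is that of [BMP]. The additional ingredients are Proposition 1 and a comparison principle for bounded nonlinearities. Theorem 3 needs a different argument, because $u\le v$ gives no relation between $g[u]$ and $g[v]$. We construct a barrier which is a convex function of two potentials, and the quadratic term produced by the convexity absorbs the gradient errors.

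**Notation.** We denote by $G$ the Green operator of $\Omega$ and by $M$ the centered maximal operator. We put $I_\gamma\tau=|x|^{\gamma-N}*\tau$. Functions are identified with their quasi-continuous representatives. Facts (A1)–(A3) and Lemmas A.1 and A.2 are in the Appendix.

## 1. Limits of truncated problems. Proofs of Proposition 1 and Theorem 1

**Proof of Proposition 1.**

*Step 1. Compactness and the concentrated part.* The sign condition and (A1) give $\|g_n[u_n]\|_{L^1}\le\|\mu\|_{\mathcal M}$. Thus $(\Delta u_n)$ is bounded in $\mathcal M(\Omega)$, and $(u_n)$ is relatively compact in $W_0^{1,1}$. Take a subsequence with $u_n\to u\in X$ and $\nabla u_n\to\nabla u$ in $L^1$ and a.e.

Then $g_n[u_n]\to g[u]$ a.e. On $[u=0]$ this uses $\nabla u=0$ a.e. and the continuity of $g$ at $(0,0)$. By Fatou's lemma $g[u]\in L^1$. Set $\mu^\#=-\Delta u+g[u]$.

Lemma A.2, applied to $u_n-G\mu^+$ and to $-u_n-G\mu^-$, gives
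$$-G\mu^-\le u_n\le G\mu^+.$$
The same bounds hold for $u$. By (A2), $-\mu_{\rm c}^-\le\mu_{\rm c}^\#\le\mu_{\rm c}^+$.

*Step 2. Strong convergence where the potential is bounded.* Fix $k>0$. Put $W=G|\mu|$ and $\varphi=(k-W)^+\in H^1\cap L^\infty$. On $[\varphi>0]$ we have $|u_n|<k$ and $|u|<k$. Let $z_n=T_ku_n-T_ku$, so that $z_n\to0$ a.e. and weakly in $H^1_0$.

We use an exponential test function, as in [BoMP], localized by $\varphi$. Let $\psi(t)=\sinh(4C_kt)$, so that $\psi'-2C_k|\psi|\ge2C_k$. By (A3), $\eta_n=\varphi\,\psi(z_n)$ may be used in (0.4). The sequence $(\eta_n)$ is bounded in $H_0^1\cap L^\infty$ and tends to $0$ a.e. Since $\mu_{\rm d}\in L^1+H^{-1}$, we get $\int\eta_n\,d\mu_{\rm d}\to0$.

Next, $\psi(z_n)\nabla\varphi\to0$ in $L^2$, and $\varphi\psi'(z_n)\nabla T_ku$ converges in $L^2$. Hence
$$
\int\nabla T_ku_n\cdot\nabla\eta_n=\int\varphi\,\psi'(z_n)|\nabla z_n|^2+o(1).
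$$
By (0.3),
$$
\varphi|g_n[u_n]|\le\varphi\big(f_k+2C_k|\nabla T_ku|^2+2C_k|\nabla z_n|^2\big). \tag{1.1}
$$
It follows that $\int\varphi\,(\psi'-2C_k|\psi|)(z_n)\,|\nabla z_n|^2\le o(1)$. Therefore $\varphi|\nabla z_n|^2\to0$ in $L^1$. By (1.1) and Vitali's theorem, $\varphi g_n[u_n]\to\varphi g[u]$ in $L^1$.

*Step 3. The diffuse part.* Test (0.4) with $\zeta\varphi$, where $\zeta\in C_c^\infty(\Omega)$, and pass to the limit:
$$\int\nabla T_ku\cdot\nabla(\zeta\varphi)+\int g[u]\zeta\varphi=\int\zeta\varphi\,d\mu_{\rm d}.$$
By (A3) the left side equals $\int\zeta\varphi\,d\mu^\#_{\rm d}$. So $\mu_{\rm d}^\#=\mu_{\rm d}$ on $[W<k]$ for every $k$. Since $[W=\infty]$ has zero capacity, $\mu^\#_{\rm d}=\mu_{\rm d}$. ∎

**Proof of Theorem 1.** Truncations of the stated kind exist. Indeed, take
$$
g_n(x,s,\xi)=\min\Big\{n,\ \inf_{s',\xi'}\big(g(x,s',\xi')+n|s-s'|+n|\xi-\xi'|\big)\Big\}.
$$
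The infimum may be restricted to rational points, so $g_n$ is measurable in $x$. It is Lipschitz in $(s,\xi)$ and nondecreasing in $s$. Also $0\le g_n\uparrow g$, locally uniformly in $\{s\neq0\}$ by Dini's theorem.

Fix any truncation of this kind, and let $v$ be a subsolution. The function $z=v-u_n$ satisfies
$$z\le2G|\mu|,\qquad-\Delta z\le g_n[u_n]-g_n[v].$$
On $[z>0]$ the right side is at most
$$g_n(x,v,\nabla u_n)-g_n(x,v,\nabla v)\le L_n\min\{1,|\nabla z|\}$$
for some constant $L_n$. Lemma A.2 gives $v\le u_n$.

Let $u^*$ be a limit point of $(u_n)$. Since $g_n\ge0$, Fatou's lemma shows that $u^*$ is a subsolution. By the preceding paragraph it is the largest one. The limit point is therefore unique, and $u_n\to u^*$.

The measure $\mu^*=-\Delta u^*+g[u^*]$ is good. By Proposition 1, $\mu_{\rm d}-\mu_{\rm c}^-\le\mu^*\le\mu$.

Finally, let $\nu\le\mu$ be good, with solution $v$. Then $v\le u^*$, and (A2) gives
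$$\nu_{\rm c}=(-\Delta v)_{\rm c}\le(-\Delta u^*)_{\rm c}=\mu^*_{\rm c}.$$
Also $\nu_{\rm d}\le\mu_{\rm d}=\mu^*_{\rm d}$. Hence $\nu\le\mu^*$. ∎

## 2. Quadratic growth is necessary. Proof of Theorem 2

By Theorem 1, (c) implies (a) and (b). In the rest of this section we assume that (c) fails, and we put
$$s_0=\inf\{s\,;\ h(s,t)\text{ is not }O(t^2)\}\in[0,\infty).$$
We first construct a set which has positive capacity but is negligible for $h$ above the level $s_0$.

**Lemma 1.** *There are a compact set $K\subset\Omega$ with $|K|=0$, a probability measure $\sigma$ on $K$, and Lipschitz functions $\varphi_j$ with compact support in $\Omega$, such that:*

(i) *$\|G(\sigma\lfloor_B)\|_{L^\infty}\to0$ uniformly as the radius of the ball $B$ tends to $0$. In particular, $G\sigma$ is bounded and $\sigma$ is diffuse.*

(ii) *$0\le\varphi_j\le1$, $\varphi_j=1$ on $K$, and $|\operatorname{supp}\varphi_j|\to0$.*

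(iii) *If $0\le Z\in L^2(\Omega)$ and $h(s,Z)\in L^1(\Omega)$ for some $s>s_0$, then $\int Z|\nabla\varphi_j|\to0$.*

**Proof.** We iterate a perforation near the critical scaling of Cioranescu–Murat [CM]. Let $K_0$ be a closed cube of side $r_0$ whose triple lies in $\Omega$, and let $n_0=1$. Suppose that $K_{j-1}$ consists of $n_{j-1}$ cubes of side $r_{j-1}$. Divide each of them into $m_j^N$ cells of side $\ell_j=r_{j-1}/m_j$. In each cell keep the concentric closed cube of side $r_j\le\ell_j/2$. These $n_j=n_{j-1}m_j^N$ cubes form $K_j$.

Let $K=\bigcap K_j$, and let $\sigma$ give mass $1/n_j$ to each cube of $K_j$. Then $|K_j|\to0$ and $\sigma(B_\rho(x))\le Cn_j^{-1}(1+\rho/\ell_j)^N$. Hence, for every $x$,
$$
\int_{r_j}^{r_{j-1}}\frac{\sigma(B_\rho(x))}{\rho^{N-1}}\,d\rho\le\frac C{n_j}\int_{r_j}^{\ell_j}\frac{d\rho}{\rho^{N-1}}+\frac C{n_{j-1}r_{j-1}^{N-2}} .\tag{2.1}
$$
We shall choose $m_j$ and $r_j$ so that the right side is $O(2^{-j})$. Then $\int_0^\delta\sigma(B_\rho(x))\rho^{1-N}d\rho\to0$ uniformly in $x$ as $\delta\to0$, and (i) follows.

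Put $h_j=h(s_0+1/j,\cdot)$. For $Z$ as in (iii), $\int h_j(Z)$ is bounded for large $j$.

*Case $N\ge3$.* There are arbitrarily large $t_j$ with $h_j(t_j)\ge64^jt_j^2$. Put $r_j=4^{-j}/t_j$, and let $m_j$ be the least integer such that $n_jr_j^{N-2}\ge2^j$. As $t_j\to\infty$ we have $m_j\to\infty$ and $m_jr_j\to0$. So we can fix $t_j$ such that $r_j\le\ell_j/2$ and $n_jr_j^{N-2}\le2^{j+N}$. The right side of (2.1) is then $O(2^{-j})$.

The functions $\varphi_j=(1-\operatorname{dist}(\cdot,K_j)/r_j)^+$ satisfy (ii). For large $j$,
$$
\int Z|\nabla\varphi_j|\le Ct_jn_jr_j^{N-1}+\frac{\|Z\|_{L^2}}{r_j}\,\big|[Z>t_j]\big|^{1/2}\le C2^jt_jr_j+\frac{C}{r_j\,h_j(t_j)^{1/2}}\le C2^{-j}.
$$

*Case $N=2$.* Now $h_j(t)/t^2\to\infty$. Choose $t_j\ge1$ with $h_j(t)\ge4^jt^2$ for $t\ge t_j$. Put $r_j=\ell_j\exp(-2^{-j}n_j)$. Take $m_j$ so large that
$$n_j\ge2^j,\qquad r_j\le\ell_j/4,\qquad\pi n_jr_j\ell_j\le4^{-j}t_j^{-2}.$$
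Again the right side of (2.1) is $O(2^{-j})$.

In each cell, let $\varphi_j$ be $1$ on the concentric disc of radius $r_j$, zero outside the concentric disc of radius $\sqrt{r_j\ell_j}$, and harmonic in between. Extend it by zero. Then (ii) holds, and
$$
\int|\nabla\varphi_j|^2=4\pi2^j,\qquad\int_{\operatorname{supp}\varphi_j}Z^2\le4^{-j}\Big(1+\int h_j(Z)\Big).
$$
The Cauchy–Schwarz inequality gives (iii). ∎

**Lemma 2.** *Let $\mu=b\sigma+A$, with constants $b>0$ and $A\in\mathbb R$. Every solution $u$ of (0.1) satisfies $u\le s_0$ $\sigma$-a.e.*

**Proof.** Since $u\le G\mu$, the function $u$ is bounded above. Let $s>s_0$ and $y=(u-s)^+\in H^1_0\cap L^\infty$. Then $h(s,|\nabla y|)\le g[u]+h(s,0)$ is integrable. By (A3) with the test function $y\varphi_j$,
$$
b\int y\,d\sigma=\int y\,\nabla y\cdot\nabla\varphi_j+\int\varphi_j\big(|\nabla y|^2+y\,(g[u]-A)\big).
$$
The right side tends to $0$ by Lemma 1. ∎

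**Proof of Theorem 2.** We exhibit a diffuse measure $\mu$ which is not good, but is the supremum of a family of good measures. Then both (a) and (b) fail.

*Case $s_0=0$.* Let $\mu=b\sigma-1$, with $b$ so large that $G\mu>0$ on a set of positive measure.

For a small ball $B$ put $\nu_B=b\sigma\lfloor_B-1$. By Lemma 1(i), $G\nu_B\le0$ on a fixed compact neighborhood of $K$. By the maximum principle this holds in all of $\Omega$. Thus $g[G\nu_B]=0$, and $\nu_B$ is good. Clearly $\mu=\sup_B\nu_B$.

Suppose that $u$ is a solution with datum $\mu$. For $s>0$, Lemma 2 and (A2) give
$$-\Delta(u-s)^+\le\chi_{[u\ge s]}(b\sigma-1-g[u])\le0.$$
By Lemma A.1, $u\le0$. Then $g[u]=0$ and $u=G\mu$, which contradicts the choice of $b$.

*Case $s_0>0$.* Choose $w\in C_c^\infty(\Omega)$ with $0\le w\le s_0$ and $w=s_0$ near $K$. Let
$$\mu=\sigma+A,\qquad A=\|\Delta w\|_{L^\infty}+h(s_0,\|\nabla w\|_{L^\infty}+1).$$

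If $B$ is a small ball, then $G(\mu\lfloor_B)\le s_0/2$. By Proposition 1, $\mu\lfloor_B$ is good for the nonlinearity $h(\min\{s,s_0/2\},|\xi|)$. The corresponding solution is at most $s_0/2$, so $\mu\lfloor_B$ is good for $g$. Again $\mu=\sup_B\mu\lfloor_B$.

Suppose that $u$ is a solution with datum $\mu$. Lemma A.2 gives $u\ge0$. Let $0<\theta<1$ and $z=\theta w-u$. Then
$$-\Delta z\le g[u]-h(s_0,\|\nabla w\|_{L^\infty}+1).$$
On $[z>0]$ we have $u<\theta s_0$. There the right side is nonpositive if $|\nabla z|\le1$. If $|\nabla z|>1$ it is at most $L|\nabla z|^2$ for some $L>0$, because $h(\theta s_0,t)=O(t^2)$.

The function $z^+=(\theta w-T_{s_0}u)^+$ lies in $H^1_0\cap L^\infty$. Testing with $e^{Lz^+}-1$, as (A3) allows, gives $\int|\nabla z^+|^2\le0$. Letting $\theta\uparrow1$, we find that $(s_0-u)^+=0$ near $K$.

Now apply (A2) to $s_0-u$. Near $K$ it gives
$$\chi_{[u\le s_0]}(\sigma+A-g[u])\le0.$$
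Since $|K|=0$, this means that $\sigma([u\le s_0])=0$, which contradicts Lemma 2. ∎

*Remark 1.* When $s_0>0$ the counterexample is a nonnegative measure. So (0.3) cannot be dropped from Theorem 1 even for $\mu\ge0$.

## 3. Absorption terms of both signs. Proof of Theorem 3

In this section we assume (0.5) and write $\Phi=\Phi_+$. The following lemma is the main step. It converts the integrability of $\Phi$ along the gradient of $v$ into a bound valid for all gradients.

**Lemma 3.** *Let $v\in X$, $v\ge0$, with $\int_{[v>0]}\Phi(v,|\nabla v|)<\infty$. Let $0<\theta<1$ and $\varepsilon>0$. There exist $0\le F_0\in L^1(\Omega)$ and a superharmonic function $V_0\ge1$ in $\Omega$, with $\Delta V_0$ finite and diffuse, such that a.e. on $[v>V_0]$,*
$$
\Phi(\theta v,t)\le\varepsilon\,\frac{t^2}v+F_0\qquad\text{for all } t\ge0. \tag{3.1}
$$

**Proof.** Put $a=\theta^{-1/2}$. For integers $k\ge0$ let
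$$
s_k=a^k,\qquad D_k=[s_k<v\le s_{k+1}],\qquad m_k=\int_{D_k}\Phi(v,|\nabla v|),
$$
$$
\varepsilon_k=\frac\varepsilon{s_{k+2}},\qquad\gamma_k=\sup_{t\ge0}\big(\Phi(s_k,t)-\varepsilon_kt^2\big)\in[0,\infty].
$$
Then $\sum m_k<\infty$. On $D_{k+1}$ we have $\theta v\le s_k$ and $\varepsilon_k\le\varepsilon/v$, so
$$
\Phi(\theta v,t)\le\varepsilon\,\frac{t^2}v+\gamma_k\quad\text{on }D_{k+1}. \tag{3.2}
$$
All constants below are independent of $k$.

*Step 1. Splitting a layer.* Let
$$E_k=\{x\in D_k\,;\ \Phi(s_k,|\nabla v|)<\varepsilon_k|\nabla v|^2\},\qquad Z_k=|\nabla v|\,\chi_{D_k\setminus E_k}.$$
Take $x\in E_k$. For $t\ge|\nabla v(x)|$ we have $\Phi(s_k,t)<\varepsilon_kt^2$, since $\Phi/t^2$ is nonincreasing. For smaller $t$ we have $\Phi(s_k,t)\le\Phi(s_k,|\nabla v(x)|)$. Thus $\gamma_k\le\Phi(v,|\nabla v|)$ on $E_k$. With the convention $\infty\cdot0=0$, we obtain
$$
\gamma_k|E_k|\le m_k,\qquad\int Z_k^2\le Cs_km_k. \tag{3.3}
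$$

*Step 2. A kernel estimate.* Let $\Gamma$ be the fundamental solution of $-\Delta$. If $N=2$, add a constant so that $\Gamma(x-y)\ge1$ on $\Omega\times\Omega$. We claim that if $E\subset\Omega$, $x,y\in\Omega$ and $M\chi_E(x)\le\delta<1$, then
$$
\int_E\frac{dz}{|x-z|^{N-1}|z-y|^{N-1}}\le C\delta^{1/N}\,\Gamma(x-y). \tag{3.4}
$$
Put $d=|x-y|$. The set $E\cap B_{d/2}(y)$ has measure at most $C\delta d^N$, and $|x-z|\ge d/2$ on it. It therefore contributes at most $Cd^{1-N}(\delta d^N)^{1/N}$.

Outside $B_{d/2}(y)$ we have $|z-y|\ge\frac13\max\{d,|z-x|\}$. Summing over dyadic annuli centered at $x$ bounds the remaining integral by
$$C\delta\sum_{2^i\le2\operatorname{diam}\Omega}2^i\max\{d,2^i\}^{1-N}\le C\delta\,\Gamma(x-y).$$
This proves (3.4).

*Step 3. Covering the next layer.* Let $\tau=-\Delta v$ and $V_1=\Gamma*|\tau|-v$. Then $V_1\ge0$ and $-\Delta V_1=2\tau^-$ in $\Omega$. The measure $\tau^-$ is diffuse by (A2).

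The function $T_{s_{k+1}}v-T_{s_k}v$ belongs to $W^{1,1}_0(\Omega)$, so it is at most $CI_1(|\nabla v|\chi_{D_k})$ a.e. Hence
$$
(a-1)s_k\le CI_1Z_k+CI_1(|\nabla v|\chi_{E_k})\quad\text{a.e. on }D_{k+1}.
$$
Let $A_k=[M\chi_{E_k}>\delta]$. By (A1) and (3.4), the last term is at most $C\delta^{1/N}(v+V_1)$ outside $A_k$. Fix $\delta$ small enough. Then, for some $c>0$,
$$
D_{k+1}\cap[v>V_1]\subset A_k\cup O_k,\qquad O_k=\{x\in\Omega\,;\ I_1Z_k(x)>cs_k\}, \tag{3.5}
$$
up to a null set.

*Step 4. Construction of $V_0$ and $F_0$.* Fix a ball $B\supset\overline\Omega$. The set $O_k$ is open, and $\|I_1Z_k\|_{H^1(B)}\le C\|Z_k\|_{L^2}$. By (3.3), the capacity of $O_k$ relative to $B$ is at most $Cm_k/s_k$.

Let $p_k\in H_0^1(B)$ be its capacitary potential. Thus $p_k=1$ on $O_k$, and $-\Delta p_k$ is a nonnegative diffuse measure of mass at most $Cm_k/s_k$. Set
$$
V_0=a+V_1+\sum_ks_{k+2}\,p_k,\qquad F_0=\sum_k\gamma_k\chi_{A_k}.
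$$
Since $\sum m_k<\infty$, the measure $-\Delta V_0$ is nonnegative, finite and diffuse. By the weak type inequality for $M$ and (3.3), $\int F_0\le C\sum m_k$.

A point of $[v>V_0]$ lies in $D_{k+1}$ for some $k\ge0$. It does not lie in $O_k$, where $V_0\ge s_{k+2}$. By (3.5), almost every such point lies in $A_k$. Now (3.2) gives (3.1). ∎

**Proposition 2.** *Let $u$ be a limit point of solutions of (0.4), and let $v\in X$ with $g[v]\in L^1(\Omega)$. Then*
$$(-\Delta u)^\pm_{\rm c}\ge\inf\{\mu_{\rm c}^\pm,(-\Delta v)_{\rm c}^\pm\}.$$

**Proof.** By symmetry we treat only the sign $+$.

*Step 1. Reduction.* By (A2) and Lemma A.1, $v^+\in X$ and $\lambda:=(-\Delta v^+)_{\rm c}=(-\Delta v)^+_{\rm c}$. Write $\inf\{\mu^+_{\rm c},\lambda\}=\varrho\lambda$ with $0\le\varrho\le1$. We may assume that $\varrho$ vanishes outside a Borel set of zero capacity on which $\mu\ge0$.

Fix a rational $b\in(0,1]$ and put $E=[\varrho\ge b]$. Replace $v$ by $bv^+$ and let $\tau=-\Delta v$. By (0.5), the new $v$ satisfies the assumptions of Lemma 3. Moreover, $0\le\tau=b\lambda\le\mu$ on $E$. It suffices to prove
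$$
(-\Delta u)\lfloor_E\ \ge\ \tau\lfloor_E, \tag{3.6}
$$
since the proposition follows by taking the supremum over $b$.

*Step 2. The barrier.* Fix $0<\theta<1$ and apply Lemma 3 with $\varepsilon=\theta/(144\Lambda)$. Put
$$
F_1=f_0+36\Lambda\big(1+2F_0+\Phi(v,|\nabla v|)\chi_{[v>0]}\big),\qquad V=V_0+G\big(F_1+(\tau^+-\mu)^+\big).
$$
The measure $\beta=-\Delta V$ is nonnegative and finite, and $\beta(E)=0$. Define
$$
w=\theta\,\frac{v^2}{v+V}-V .
$$
The function $\Theta(s,t)=s^2/(s+t)$ satisfies $0\le\Theta_s\le1$ and $-1\le\Theta_t\le0$ for $s\ge0$, $t>0$. Apply the chain rule to mollifications of $v$ and $V$, and use Fatou's lemma on the second order term. This gives
$$
-\Delta\Theta(v,V)\le\tau^+-Q\ \text{ in }\mathcal D'(\Omega),\qquad Q=\frac{2\,|v\nabla V-V\nabla v|^2}{(v+V)^3}\in L^1_{\rm loc}.
$$
Consequently
$$
-\Delta w\le\tau^+-\theta Q-\beta\le\mu-\theta Q-F_1 .
$$

*Step 3. We have $w\le u_n$ for every $n$.* The function $z=w-u_n$ satisfies $z\le G(|\tau|+|\mu|)$ and
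$$-\Delta z\le F:=g_n[u_n]-\theta Q-F_1.$$
The function $F$ is bounded above. By Lemma A.2, it is enough to show that $F\le0$ a.e. where $z>0$ and $|\nabla z|<1$. This is clear where $u_n\le0$.

At the remaining points $0<u_n<w\le\theta v-V$, so $v>V\ge V_0\ge1$. Put $d=(|\nabla V|-|\nabla v|)^+$. Then $Q\ge d^2/(4v)$, and
$$
|\nabla u_n|\le1+|\nabla v|+2|\nabla V|\le6\max\{1,|\nabla v|,d\}.
$$
Use $\Phi(s,6t)\le36\Phi(s,t)$, and then (3.1) with $t=1$ and $t=d$:
$$
\begin{aligned}
g_n[u_n]&\le f_0+36\Lambda\big(\Phi(\theta v,1)+\Phi(v,|\nabla v|)+\Phi(\theta v,d)\big)\\
&\le F_1+36\Lambda\varepsilon\,\frac{d^2}v\le F_1+\theta Q .
\end{aligned}
$$
Thus $F\le0$ at these points, as required.

*Step 4. Conclusion.* Since $v^2/(v+V)\ge v-V$, we obtain $u\ge w\ge\theta v-2V$. By (A2),
$$(-\Delta u)_{\rm c}\ge\theta\tau_{\rm c}-2\beta_{\rm c}.$$
Restricting to $E$ and letting $\theta\uparrow1$ proves (3.6). ∎

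**Proof of Theorem 3.** Let $u$ be a limit point of $(u_n)$. By Proposition 2, $(-\Delta u)^\pm_{\rm c}\ge R_\pm(\mu_{\rm c}^\pm)$. By Proposition 1, $g[u]\in L^1$ and $(-\Delta u)_{\rm c}^\pm\le\mu_{\rm c}^\pm$. Taking $v=u$ in the definition of $R_\pm$ gives the opposite inequality. Since $\mu^\#_{\rm d}=\mu_{\rm d}$, we have $\mu^\#=\mu^*$. This is (a).

If $\mu$ is good with solution $v$, then $\mu+\Delta v=g[v]$ is diffuse. If $\mu+\Delta v$ is diffuse and $g[v]\in L^1$, then $\mu_{\rm c}=(-\Delta v)_{\rm c}$, so $\mu^*=\mu$ by (0.6). If $\mu^*=\mu$, then $\mu$ is good by (a). This is (b).

Finally, both $R_\pm\lambda$ and
$$\lambda-R_\pm\lambda=\inf_v\big(\lambda-(-\Delta v)^\pm_{\rm c}\big)^+$$
are nondecreasing in $\lambda$. Together with (0.6), this gives (c). ∎

## 4. Examples. Proofs of Corollary 2 and Theorem 4

**Example 1.** $g=u|\nabla u|^2$.

**Proof of Corollary 2.** If $u\in X$ and $g[u]\in L^1$, then $u\in H^1_0$, so $\Delta u$ is diffuse. By Proposition 1, every limit point of $(u_n)$ is therefore a solution with datum $\mu_{\rm d}$.

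Uniqueness of this solution is known (see [BM]); we include a short proof. Given two solutions $v_1,v_2$, put $z=v_1-v_2$ and $y=(v_1+v_2)/2$. Then
$$-\Delta z+2y\,\nabla y\cdot\nabla z+z\big(|\nabla y|^2+\tfrac14|\nabla z|^2\big)=0.$$
Testing with $e^{-y^2}T_1z\in H^1_0\cap L^\infty$ cancels the mixed term and leaves
$$\int e^{-y^2}\Big(|\nabla T_1z|^2+z\,T_1z\,\big(|\nabla y|^2+\tfrac14|\nabla z|^2\big)\Big)=0.$$
Hence $z=0$, and the whole sequence converges. ∎

**Example 2.** $g=\operatorname{sgn}(u)|u|^p|\nabla u|^q$, as in Theorem 4.

Note that $1\le\alpha<2$ and $\alpha m'>2$. Call a set *null* if its capacity $C_{\alpha,m'}$ is zero, and let $M_\alpha\nu(x)=\sup_\rho\rho^{\alpha-N}\nu(B_\rho(x))$. We use the following known facts.

- Null sets have zero Newtonian capacity [AH, Theorem 5.5.1].
- If $\nu\ge0$ has compact support and $M_\alpha\nu\in L^m_{\rm loc}$, then its Bessel potential of order $\alpha$ lies in $L^m$, so $\nu$ vanishes on null sets. This is the Muckenhoupt–Wheeden inequality [AH, Section 3.6].
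- A finite measure $\lambda\ge0$ on $\Omega$ which vanishes on null sets is an increasing limit of compactly supported measures $\nu\ge0$ with $I_\alpha\nu\in L^m_{\rm loc}$ [FP].
- Let $0<\gamma<N$ and $\kappa>1$. If $W\ge0$ and $r^{\gamma m}\big(r^{-N}\int_{B_r}W^\kappa\big)^{1/\kappa}$ is bounded over all balls $B_r$, then $\int|I_\gamma f|^mW\le C\int|f|^m$. This is the Fefferman–Phong inequality in the form of [SW, Theorem 1].

**Proof of Theorem 4.** Diffuse measures vanish on null sets. By (0.6), Theorem 3(b) and the facts above, it suffices to prove the two assertions below.

*Step 1. If $\nu\ge0$ has compact support in $\Omega$ and $I_\alpha\nu\in L^m_{\rm loc}$, then $g[G\nu]\in L^1$.* Related estimates for products of potentials appear in [BNV].

Assume $\nu\ne0$ and let $v=G\nu$. Let $\omega\subset\subset\Omega$ be a neighborhood of $\operatorname{supp}\nu$. Outside $\omega$, $g[v]$ is bounded. Since $v$ is positive and superharmonic,
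$$\int\zeta^2|\nabla\log v|^2\le4\int|\nabla\zeta|^2\qquad\text{for all }\zeta\in C^\infty_c(\Omega).$$
So $W=\chi_\omega|\nabla\log v|^q$ satisfies $\int_{B_r}W^{2/q}\le Cr^{N-2}$ for all balls. This is the Fefferman–Phong condition with $\gamma=q/m=2-\alpha$ and $\kappa=2/q$.

For a ball $B\supset\overline\Omega$ we have $v\le CI_\gamma(\chi_BI_\alpha\nu)$ in $\Omega$. Hence
$$\int_\omega v^p|\nabla v|^q=\int v^mW\le C\int_B(I_\alpha\nu)^m<\infty .$$

*Step 2. If $v\in X$ and $g[v]\in L^1$, then $(-\Delta v)^\pm_{\rm c}$ vanishes on null sets.* Replacing $v$ by $v^\pm$, we may assume that $v\ge0$. We show that $\tau^+$ vanishes on null sets, where $\tau=-\Delta v$. If $p=0$, then $\tau\in W^{-1,q}$ and this is known [BGV, Section 4]. Let $p>0$, so that $\alpha>1$.

By the Besicovitch differentiation theorem and Egorov's theorem, it is enough to treat $\nu=\tau^+\lfloor_K$, where $K\subset\Omega$ is compact and, for some $r_0<\operatorname{dist}(K,\partial\Omega)$,
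$$
\tau^-(B_\rho(y))\le2^{-N-1}\tau^+(B_\rho(y))\qquad\text{for } y\in K,\ \rho\le r_0. \tag{4.1}
$$
Let $t>\|\tau\|_{\mathcal M}(r_0/8)^{\alpha-N}$, and suppose that $M_\alpha\nu(x)>2^Nt$. Then there are $\rho>0$ and $y\in K\cap B_\rho(x)$ with $\tau^+(B_{2\rho}(y))>t(2\rho)^{N-\alpha}$. From now on all balls are centered at $y$.

Let $r$ be the largest number of the form $2^i\rho$ with $\tau^+(B_r)>tr^{N-\alpha}$. Then $x\in B_r$ and $r<r_0/8$. By maximality and (4.1),
$$
|\tau|(B_{2^ir})\le2t(2^ir)^{N-\alpha}\qquad\text{for all } i\ge1. \tag{4.2}
$$

Put $a=tr^{1-\alpha}$ and fix $1<\kappa<N/(N-1)$. From $|\nabla v|\le CI_1|\tau|$, (4.2) and $\alpha>1$ we get
$$\int_{B_{4r}}|\nabla v|^\kappa\le Ca^\kappa r^N.$$
Test $-\Delta v=\tau$ with a cutoff for $B_r$ supported in $B_{2r}$. By (4.1) and the maximality of $r$,
$$\frac Cr\int_{B_{2r}}|\nabla v|\ge\tau^+(B_r)-\tau^-(B_{2r})\ge\tfrac12ar^{N-1}.$$
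These two estimates and Hölder's inequality give a set $A\subset B_{2r}$ with $|A|\ge cr^N$ on which $|\nabla v|\ge ca$.

Next, use (A3) with $\zeta(k-v)^+$, where $\zeta$ is a cutoff for $B_{2r}$ supported in $B_{4r}$. This yields
$$\int_{B_{2r}\cap[v<k]}|\nabla v|^2\le Ckar^{N-1}.$$
Taking $k$ to be a small multiple of $ar$, we see that $v\ge k$ on at least half of $A$. On that part,
$$g[v]\ge c(ar)^pa^q=ct^m.$$
So the maximal function of $\chi_{[g[v]\ge ct^m]}$ is bounded below at $x$ by a positive constant. By the weak type inequality,
$$\big|[M_\alpha\nu>2^Nt]\big|\le C\,\big|[g[v]\ge ct^m]\big|$$
for all large $t$. Integrating against $t^{m-1}dt$ gives $M_\alpha\nu\in L^m_{\rm loc}$. Hence $\nu$ vanishes on null sets. ∎

**Example 3.** *Under the assumptions of Theorem 1, half of a good measure need not be good.*

Let $0\in\Omega$, $U=G\delta_0$, and
$$g(x,s,\xi)=\min\big\{1,(4s/U(x)-1)^+\big\}\,|\xi-\nabla U(x)|^2 .$$
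Since $\nabla U$ is bounded on $[U<4k]$, condition (0.3) holds and Theorem 1 applies. The measure $\delta_0$ is good, with solution $U$.

A solution with datum $\delta_0/2$ would have the form $u=U/2-Gf$ with $f\in L^1$. On the annulus $[r<|x|<2r]$, the averages of $|Gf|/U$ and $|\nabla Gf|/|\nabla U|$ tend to $0$ with $r$. So, for small $r$, we would have $u\ge3U/8$ and $|\nabla u-\nabla U|\ge cr^{1-N}$ on half of the annulus. The integral of $g[u]$ over the annulus would then be at least $cr^{2-N}$, which contradicts $g[u]\in L^1$.

## 5. Open problems

Two questions are not settled by the results above.

**Open problem 1.** Let $N=2$. Which $h$ satisfy (a) of Theorem 2 when $h(s,t)/t^2$ has no limit as $t\to\infty$?

**Open problem 2.** Let $h$ be as in Theorem 2 and satisfy (c), but do not assume (0.5). If $\mu$ is good and $0\le\nu\le\mu$, is $\nu$ good?

## Appendix: Standard results and two maximum principles

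**(A1)** *Linear estimates* (see [BMP, Appendix B] and [P]). We have $X=G(\mathcal M(\Omega))$, and $G:\mathcal M(\Omega)\to W^{1,r}_0(\Omega)$ is compact for $1\le r<N/(N-1)$. If $v=G\tau$, then $T_kv\in H^1_0$ and $\int|\nabla T_kv|^2\le k\|\tau\|_{\mathcal M}$. The classical gradient bound for the Green function gives $|\nabla v|\le CI_1|\tau|$. If $v\in X$ and $-\Delta v+f=\mu$ with $f\in L^1$, then $\int f\operatorname{sgn}v\le\|\mu\|_{\mathcal M}$.

**(A2)** *Kato's inequality* [BrP]. If $v\in L^1_{\rm loc}$ and $\Delta v$ is a Radon measure, then so is $\Delta v^+$, and
$$(-\Delta v^+)_{\rm d}\le\chi_{[v\ge0]}(-\Delta v)_{\rm d},\qquad(-\Delta v^+)_{\rm c}=(-\Delta v)^+_{\rm c}.$$
In particular, $v\ge0$ implies $(-\Delta v)_{\rm c}\ge0$. This is the inverse maximum principle of [DP].

**(A3)** *Test functions* [DMOP, Definition 2.13 and Theorem 3.1]. Let $v=G\tau$, and let $\eta\in H^1_0\cap L^\infty$ vanish a.e. on $[|v|>k]$. Then
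$$\int\nabla T_kv\cdot\nabla\eta=\int\eta\,d\tau_{\rm d}.$$
Moreover, a diffuse measure acts on $H_0^1\cap L^\infty$ as an element of $L^1+H^{-1}$ [BGO1].

**Lemma A.1.** *Let $\beta,\gamma\in\mathcal M(\Omega)$ be nonnegative. If $0\le y\le G\gamma$ and $-\Delta y\le\beta$ in $\mathcal D'(\Omega)$, then $y\in X$, $y\le G\beta$ and $\|\Delta y\|_{\mathcal M}\le2\|\beta\|_{\mathcal M}$.*

**Proof.** The subharmonic function $y-G\beta$ lies below a potential, so it is nonpositive. Thus $G\beta-y$ is a nonnegative superharmonic function below $G\beta$. It is therefore the potential of a Radon measure $\beta'\ge0$. Integrate $G\beta'\le G\beta$ against the equilibrium measures of smooth compact sets exhausting $\Omega$. This gives $\beta'(\Omega)\le\beta(\Omega)$, and $y=G(\beta-\beta')$. ∎

The second lemma adapts Trudinger's proof of the weak maximum principle [GT, Theorem 8.1].

**Lemma A.2.** *Let $z,F\in L^1_{\rm loc}(\Omega)$ satisfy $-\Delta z\le F$ in $\mathcal D'(\Omega)$ and $z\le G\gamma$, where $0\le\gamma\in\mathcal M(\Omega)$. If $F\le L\min\{1,|\nabla z|\}$ a.e. on $[z>0]$ for some constant $L$, then $z\le0$.*

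**Proof.** The distribution $\Delta z$ is a Radon measure, so $z\in W^{1,1}_{\rm loc}$. Suppose that $S=\operatorname{ess\,sup}z\in(0,\infty]$. For $0<t<S$ put $y=(z-t)^+\not\equiv0$. By (A2),
$$-\Delta y\le L\min\{1,|\nabla y|\}.$$
Fix $1<r<N/(N-1)$. By Lemma A.1 and (A1), $y\in W^{1,r}_0$ and
$$
\|\nabla y\|_{L^r}\le C\|\nabla y\|_{L^1}\le C\,\big|[t<z<S]\big|^{1-1/r}\,\|\nabla y\|_{L^r},
$$
with $C$ independent of $t$. Since $|[t<z<S]|\to0$ as $t\uparrow S$, this is a contradiction. ∎
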